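# A short proof of the van Est theorem for strict Lie 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Angulo's van Est theorem for a strict Lie 2-group with coefficients in an arbitrary 2-representation. On each page of his complex, the van Est map is an Alexander–Whitney map followed by the van Est map of an ordinary Lie group. Compatibility with the "difference maps" between pages is forced by one abelian example. As a complement, we construct the group complex in all degrees.

## 1. Introduction

Let $\mathcal G$ be the strict Lie 2-group of a crossed module $G\to H$, acting on a 2-vector space $W\to V$. Angulo [A1] introduced cochain complexes for $\mathcal G$ and its Lie 2-algebra, and a differentiation map $\Phi$ between them. His main theorem [A1, Theorem 4.3.1] is the following.

> If $G$ and $H$ are $k$-connected, then $\Phi$ induces isomorphisms in cohomology in degrees $\le k$ and an injection in degree $k+1$.

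**Previous work.** The proofs I know are the original one and its revision [A4]. Both factor $\Phi$ through van Est maps of Lie groupoids and apply Crainic's theorem [C1]. In [A1] this takes auxiliary double complexes of LA-groups, a separate van Est theorem in degrees 0 and 1, and nested spectral sequences. Compatibility of $\Phi$ with the basic differentials is checked by long computations. Compatibility with the difference maps is stated there without proof.

The Lie 2-algebra complex is also treated in [A2]. On the group side, [A1] gives only the general shape of some difference maps. The later paper [A3] constructs that complex through degree 5 and leaves arbitrary degrees open. Van Est theorems for other complexes of higher groups appear in [AC] and [CH].

**What is new.**

1. One identity, $\Phi=\mathrm{VE}\circ\alpha$, and two short exact sequences replace all of the groupoid theory (§3).
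2. We prove that $\Phi$ is a chain map without computing any group difference map (§4). The argument covers every differential of Angulo's shape, however the unspecified formulas are filled in.
3. We show that such a differential exists in all degrees (§6). The proof of the theorem does not use this.

The proof occupies §§3–5. It uses only the Eilenberg–Zilber theorem and van Est's theorem for ordinary Lie groups, and no result of [A1]–[A4]. The final filtration step and the auxiliary module $W\oplus V$ are ideas from [A1].

## 2. Definitions and statement

Lie groups and representations are real and finite-dimensional.

### The 2-group and its representation

A crossed module is a homomorphism $i:G\to H$ with a right action of $H$ on $G$ by automorphisms, such that $i(g^h)=h^{-1}i(g)h$ and $f^{i(g)}=g^{-1}fg$.

Its nerve consists of Lie groups $\mathcal G_p$ with "final target" homomorphisms $t:\mathcal G_p\to H$. Start with $\mathcal G_0=H$ and $t=\mathrm{id}$, and put
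$$\mathcal G_{p+1}=\mathcal G_p\ltimes G,\qquad \gamma^{-1}g\gamma=g^\gamma:=g^{t(\gamma)},\qquad t(\gamma g)=t(\gamma)i(g).$$
Thus $\mathcal G_p=H\times G^p$ as a manifold, and its Lie algebra is $\mathfrak g_p=\mathfrak h\oplus\mathfrak g^p$ as a vector space. The faces $\partial_0,\dots,\partial_{p+1}:\mathcal G_{p+1}\to\mathcal G_p$ are the following homomorphisms:

- $\partial_0(\gamma g)=\gamma$;
- $\partial_1$ multiplies the last two $G$-coordinates, and equals $t$ if $p=0$;
- $\partial_{j+1}(\gamma g)=\partial_j(\gamma)g$ for $j\ge1$.

Note that $t\partial_j=t$ for $j\geq1$.

A 2-representation consists of a map of $H$-modules $\phi:W\to V$ and a smooth map $\rho:G\to\operatorname{Hom}(V,W)$ such that
$$\rho(fg)=\rho(f)+i(f)\rho(g),\qquad \rho(g^h)=h^{-1}\rho(g)h,\tag{1}$$
$$i(g)|_W=1+\rho(g)\phi,\qquad i(g)|_V=1+\phi\rho(g).\tag{2}$$
The group $\mathcal G_p$ acts on $V$ and $W$ through $t$.

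### Cochains

Group cochains are smooth and, as in [A1], *normalized*: they vanish when an argument is $1$. Put
$$C^{p,q,r}=C(\mathcal G_p^{\,q}\times G^r,W),\qquad \mathfrak C^{p,q,r}=\Lambda^q\mathfrak g_p^*\otimes\Lambda^r\mathfrak g^*\otimes W,$$
with $V$ in place of $W$ when $r=0$. Let $C$ and $\mathfrak C$ be the direct sums, graded by $p+q+r$. There are three basic operators on $C$.

- $\delta$ is the group coboundary of $\mathcal G_p$, which acts on functions on $G^r$ by $(\gamma u)(f_1,\dots,f_r)=\gamma\,u(f_1^\gamma,\dots,f_r^\gamma)$.
- $\delta'$ is the group coboundary of $G$, which acts on $W$ through $i$. For $r=0$ it is $\delta'\omega(\gamma;f)=\rho(f)\omega(\gamma)$.
- $\partial=\sum_j(-1)^j\partial_j^*$ acts on the $\mathcal G_p$-arguments.

On $\mathfrak C$, the operators $\delta,\delta'$ are the corresponding Chevalley–Eilenberg differentials, with $\delta'\omega(\xi;z)=\dot\rho(z)\omega(\xi)$ for $r=0$, where $\dot\rho$ is the derivative of $\rho$ at $1$. The operator $\partial$ uses the derivatives of the faces.

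On both sides put $d=\delta+(-1)^q\delta'$. For fixed $p$, the *pages* $C_p$ and $\mathfrak C_p$ are the sums over $q,r$, graded by $q+r$, with differential $d$.

*Conventions.* For $r>0$ we have multiplied Angulo's group cochains by $t(\gamma_1\cdots\gamma_q)$. This turns his three basic operators into the ones above. It changes neither $\Phi$ nor the shape (3) below. The signs printed in [A1], [A3] and [A4] differ from one another, and we fix one consistent choice for both complexes.

### The total differentials

On $\mathfrak C^{p,q,r}$ put $\nabla=d+\nabla_1$, where $\nabla_1=(-1)^{q+r}(\partial+\sum_{b=1}^r\Delta_b)$. Writing $\xi_j=\partial_0\xi_j+x_j\in\mathfrak g_p\oplus\mathfrak g$, the difference maps are
$$\Delta_b\omega(\xi_1,\dots,\xi_{q+b};z)=\sum_{\pi}\operatorname{sgn}(\pi)\,\omega(\partial_0\xi_{\pi(1)},\dots,\partial_0\xi_{\pi(q)};x_{\pi(q+1)},\dots,x_{\pi(q+b)},z).$$
Here $\pi$ runs over the $(q,b)$-shuffles and $z\in\mathfrak g^{r-b}$. One applies $\phi$ to the result if $b=r$.

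On the group side, Angulo adds difference maps $\Delta_{a,b}:C^{p,q,r}\to C^{p+a,\,q+b,\,r+1-a-b}$ for $a,b\ge1$. Each is a signed sum of terms
$$h\cdot\omega(\partial_0^a\gamma_{b+1},\dots,\partial_0^a\gamma_{b+q};w_1,\dots,w_r),\tag{3}$$
followed by $\phi$ if the target has no $G$-arguments [A1, §3.5]. Here $h\in H$ and $w_l\in G$ are *words*: they are built from the coordinates of the arguments by products, inverses, $i$ and the action.

We allow slightly more. A *substitution operator* is a finite sum of operators $\omega\mapsto L\cdot(\omega\circ\psi)$, where $\psi$ is smooth with $\psi(1)=1$, and $L$ is a smooth function with values in linear maps.

**Definition.** A *differential of Angulo type* is an operator $\nabla=d+\nabla_1+\nabla_2+\cdots$ of degree one on $C$, given for every crossed module and 2-representation, such that:

- $\nabla^2=0$, and $\nabla_a$ raises $p$ by $a$;
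- on $C^{p,q,r}$, the operator $\nabla_1-(-1)^{q+r}\partial$ is a signed sum of terms (3) with $a=1$ and $1\le b\le r$, whose words and signs do not depend on the crossed module or the representation;
- for $a\ge2$, the components of $\nabla_a$ are substitution operators.

### The van Est map

Let $\omega$ be a normalized cochain with $n$ arguments. In exponential coordinates, every monomial of its Taylor series at the identity involves every argument. So there are no terms of degree $<n$, and the term of degree $n$ is a multilinear form $\bar\omega$. For $L,\psi$ as above, it follows that
$$L\cdot(\omega\circ\psi)=L(1)\,\bar\omega\circ\dot\psi+(\text{terms of degree}>n),\tag{4}$$
where $\dot\psi$ is the derivative at the identity. Angulo's map is
$$\Phi\omega(\xi;z)=\sum_{\pi\in S_q,\ \tau\in S_r}\operatorname{sgn}(\pi)\operatorname{sgn}(\tau)\,\bar\omega(\xi_{\pi(1)},\dots,\xi_{\pi(q)};z_{\tau(1)},\dots,z_{\tau(r)}).$$

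Call a chain map *$k$-good* if it induces isomorphisms in cohomology in degrees $\le k$ and an injection in degree $k+1$. Equivalently, its mapping cone has no cohomology in degrees $\le k$.

**Theorem.** *For every differential of Angulo type, $\Phi:C\to\mathfrak C$ is a chain map. If $G$ and $H$ are $k$-connected, then $\Phi$ is $k$-good.*

### The two classical inputs

**Van Est's theorem** ([vE]; see also [C1], [LM]). Let $P$ be a Lie group and $M$ a $P$-module. The map $\mathrm{VE}:C(P,M)\to\Lambda\mathfrak p^*\otimes M$ that sends an $n$-cochain $F$ to the signed sum of $\bar F$ over $S_n$ is a chain map. It is $k$-good if $P$ is $k$-connected.

**The Eilenberg–Zilber theorem** ([EM, §2], [DP, §2]). Given a bicosimplicial vector space, let $B$ be its normalized total complex and $D$ the normalized complex of its diagonal. The Alexander–Whitney map $\alpha:B\to D$ and the shuffle map $\beta:D\to B$ are chain maps, with $\beta\alpha=1$ and $\alpha\beta=1+d\kappa+\kappa d$ for a homotopy $\kappa$. All three maps are given by universal integer combinations of cosimplicial operators.

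## 3. One page

**Lemma 1.** *$\Phi:C_p\to\mathfrak C_p$ commutes with $d$. It is $k$-good if $G$ and $H$ are $k$-connected.*

*Proof.* Put $Q=\mathcal G_p$ and $P=Q\ltimes G$, with Lie algebras $\mathfrak q$ and $\mathfrak p$. For any $P$-module $M$, consider the Hochschild–Serre type complex (cf. [HS])
$$B(M)=\bigoplus_{q,r\ge0}C(Q^q\times G^r,M),\qquad d=\delta+(-1)^q\delta',$$
where $\delta'$ is now the ordinary coboundary of $G$, also for $r=0$. Its infinitesimal counterpart is the Chevalley–Eilenberg complex $\Lambda\mathfrak p^*\otimes M$. Indeed, evaluating forms on $(\xi_1,\dots,\xi_q,z_1,\dots,z_r)\in\mathfrak q^q\times\mathfrak g^r$ splits the differential of $\mathfrak p=\mathfrak q\ltimes\mathfrak g$ as $\delta+(-1)^q\delta'$.

Put $X=P/G$ and $Y=P/Q$. The natural map $P\to X\times Y$ is an equivariant diffeomorphism. Consider the bicosimplicial space of equivariant maps
$$\mathcal B^{q,r}(M)=C^\infty(X^{q+1}\times Y^{r+1},M)^P,$$
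whose operators omit or repeat variables. Evaluation at the cosets of
$$(1,\gamma_1,\gamma_1\gamma_2,\dots;\ 1,f_1,f_1f_2,\dots)$$
identifies its normalized total complex with $B(M)$. Its diagonal is $C^\infty(P^{n+1},M)^P$, whose normalized complex is $C(P,M)$.

The Eilenberg–Zilber theorem therefore gives a homotopy equivalence $\alpha:B(M)\to C(P,M)$. We take front faces in $Y$ and back faces in $X$. So, with $n=q+r$, the map $\alpha$ sends $\Omega$ to $(-1)^{qr}\Omega(x_r,\dots,x_n;y_0,\dots,y_r)$. In inhomogeneous coordinates,
$$\alpha\omega(\gamma_1f_1,\dots,\gamma_nf_n)=(-1)^{qr}\gamma_1\cdots\gamma_r\;\omega(\gamma_{r+1},\dots,\gamma_n;\,f_1^{\gamma_2\cdots\gamma_r},\dots,f_{r-1}^{\gamma_r},f_r).\tag{5}$$
By (4),
$$\overline{\alpha\omega}(\xi_1+z_1,\dots,\xi_n+z_n)=(-1)^{qr}\,\bar\omega(\xi_{r+1},\dots,\xi_n;z_1,\dots,z_r).$$
Alternate this form, and evaluate it on elements of $\mathfrak q$ followed by elements of $\mathfrak g$. The result is zero unless there are exactly $r$ elements of $\mathfrak g$. In that case only the permutations moving them to the front contribute, and the sign of this move cancels $(-1)^{qr}$. Hence
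$$\boxed{\ \Phi=\mathrm{VE}\circ\alpha\quad\text{on }B(M).\ }\tag{6}$$
In particular, $\Phi$ is a chain map on $B(M)$.

By (1), the space $E=W\oplus V$ is a $P$-module under
$$\gamma(w,v)=(\gamma w,\gamma v),\qquad f(w,v)=(i(f)w+\rho(f)v,\ v).\tag{7}$$
The page $C_p$ is the subcomplex of $B(E)$ with values in $V$ for $r=0$ and in $W$ for $r>0$. The page $\mathfrak C_p$ sits in $\Lambda\mathfrak p^*\otimes E$ in the same way. This proves the first assertion.

Let $B_+$ be the part of $B(W)$ with $r>0$. There are exact sequences of complexes
$$0\to B_+\to B(W)\to C(Q,W)\to0,$$
$$0\to B_+\to C_p\to C(Q,V)\to0.$$
The map $\Phi$ sends them to their infinitesimal counterparts, so the mapping cones form short exact sequences too.

If $G$ and $H$ are $k$-connected, so are $Q$ and $P$. By van Est's theorem and (6), $\Phi$ is $k$-good on $C(Q,W)$, $C(Q,V)$ and $B(W)$. The long exact sequence of the first sequence of cones shows that $\Phi$ is $k$-good on $B_+$. That of the second then shows that it is $k$-good on $C_p$. ∎

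## 4. The maps between pages

**Lemma 2.** *$\Phi\nabla_a=0$ for $a\ge2$, and $\Phi\nabla_1=\nabla_1\Phi$.*

*Proof.* If $\omega$ has $n$ arguments, then $\nabla_a\omega$ has $n+1-a$ arguments. By (4), it has no Taylor terms of degree $<n$. So $\Phi\nabla_a\omega=0$ for $a\ge2$.

Put $T=\Phi\nabla_1-\nabla_1\Phi$. By (4), $\Phi$ commutes with $\partial$, so only the difference maps contribute to $T$. In particular, $T=0$ for $r=0$.

*Reduction to linear algebra.* The derivative of $(g,h)\mapsto g^h$ at $(1,1)$ is $(x,y)\mapsto x$. So the derivative of a $G$-valued word is a fixed integer combination of the $\mathfrak g$-coordinates.

By (3), (4) and the formula for $\Delta_b$, each component of $T\omega(\xi;z)$ is therefore a fixed signed sum of values of $\bar\omega$, followed by $\phi$ if there are no $z$'s. In each value, the first $q$ arguments are among the $\partial_0\xi_j$. The last $r$ are fixed integer combinations of the $z_l$ and the $\mathfrak g$-coordinates of the $\xi_j$.

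No bracket, action or map $i$ occurs in this sum. It thus suffices to show that the sum vanishes for all scalar multilinear forms when $\mathfrak g=\mathfrak h=\mathbb R^N$. The general case follows by embedding both vector spaces in $\mathbb R^N$, extending $\bar\omega$, and taking components in a basis of $W$.

*The test example.* Take $G=H=\mathbb R^N$, with $i=\mathrm{id}$ and the trivial action. Take $V=W=\mathbb R$ and $\phi=1$. For any linear form $\lambda$ on $\mathbb R^N$, let $h$ act by $e^{\lambda(h)}$ and put $\rho(g)=e^{\lambda(g)}-1$. Then (1) and (2) hold. By the description above, **$T$ does not depend on $\lambda$**.

On both sides $\nabla_1$ anticommutes with $d$. For the group, this is part of $\nabla^2=0$. For the algebra, $\mathfrak C_p$ is here the Chevalley–Eilenberg complex of $\mathfrak g_{p+1}$ with values in $W$, and
$$\partial+\sum_b\Delta_b=\sum_{j\ge0}(-1)^j\partial_{j+1}^*.$$
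The faces $\partial_{j+1}:\mathfrak g_{p+2}\to\mathfrak g_{p+1}$ are homomorphisms compatible with $t$, so this operator commutes with $d$. The factor $(-1)^{q+r}$ in $\nabla_1$ gives anticommutation. With Lemma 1, we get $Td=-dT$ for every $\lambda$.

Now induct on $r$. Suppose $T=0$ on $C^{p,q,r}$ for all $q$. For $\eta\in C^{p,q,r}$,
$$(-1)^qT\delta'\eta=-dT\eta-T\delta\eta=0.$$
All our groups are vector spaces, so we may take $\eta$ multilinear. Its $G$-coboundary for the trivial action is then zero, which leaves
$$\delta'\eta(\gamma;f_0,\dots,f_r)=(e^{\lambda(f_0)}-1)\,\eta(\gamma;f_1,\dots,f_r).$$
Thus $\overline{\delta'\eta}=\lambda(z_0)\,\eta(\xi;z_1,\dots,z_r)$. As $\lambda$ and $\eta$ vary, these products span all multilinear forms with $r+1$ arguments in $\mathfrak g$. Since $T\omega$ depends only on $\bar\omega$, we get $T=0$ on $C^{p,q,r+1}$. ∎

## 5. Proof of the theorem

Lemmas 1 and 2 give $\Phi\nabla=\nabla\Phi$. This also reproves $\nabla^2=0$ on $\mathfrak C$, because $\Phi$ is onto: a multilinear form in exponential coordinates, multiplied by a cutoff function, is a normalized cochain.

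Let $G$ and $H$ be $k$-connected. Let $K$ be the cone of $\Phi$, and let $K_p$ be the cone of $\Phi:C_p\to\mathfrak C_p$. Then
$$K^n=\bigoplus_{p=0}^{n+1}K_p^{\,n-p},$$
and the differential of $K$ is that of the $K_p$ plus terms that raise $p$.

Let $c\in K^n$ be a nonzero cocycle with $n\le k$. Its nonzero component with the least $p$ is a cocycle of $K_p$ of degree $n-p\le k$. By Lemma 1, this component is the coboundary in $K_p$ of some $c'$. Subtracting from $c$ the coboundary of $c'$ in $K$ leaves only components with larger $p$. After finitely many steps we reach $0$.

So $H^n(K)=0$ for $n\le k$, that is, $\Phi$ is $k$-good. ∎

## 6. Complement: the group complex exists in all degrees

**Proposition.** *There is a differential of Angulo type.*

We use the perturbation lemma ([B], [C2]) in the following form. Let $\alpha:B\to D$ and $\beta:D\to B$ be chain maps with $\beta\alpha=1$ and $\alpha\beta=1+d\kappa+\kappa d$. Let $\epsilon$ have degree one on $D$, with $(d+\epsilon)^2=0$ and $\kappa\epsilon$ locally nilpotent. Then
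$$\nabla=d+\sum_{a\ge1}\beta\epsilon(\kappa\epsilon)^{a-1}\alpha\tag{8}$$
squares to zero on $B$. The double complex to which we apply it is modelled on the VB-groupoid complex of [GM].

*Proof.* Keep the notation of §3. Inside $\mathcal B(E)$, take the maps whose $V$-component is independent of the $Y$-variables, and whose $W$-component vanishes when all $Y$-variables equal the base point. They form a bicosimplicial subspace with normalized total complex $C_p$.

Its normalized diagonal $D_p\subset C(\mathcal G_{p+1},E)$ consists of the cochains $(F,\partial_0^*u)$, where $u\in C(\mathcal G_p,V)$ and $F\in C(\mathcal G_{p+1},W)$ restricts to zero on $\mathcal G_p$. The Eilenberg–Zilber theorem supplies $\alpha,\beta,\kappa$ for $C_p$ and $D_p$.

*A double complex.* For elements of $E$ with equal $V$-components, put
$$(w_1,v)\ominus(w_0,v)=(w_1-w_0,\ v+\phi w_0).$$
Define $e_j:D_p\to D_{p+1}$ by $e_0\Theta=\partial_1^*\Theta\ominus\partial_0^*\Theta$, and by $e_j=\partial_{j+1}^*$ for $1\le j\le p+1$. For $j\geq1$, the map $e_j$ comes from a bicosimplicial map. It therefore commutes with $d$, and $\beta e_j\alpha=\partial_j^*$.

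The map $e_0$ commutes with $d$ because, for $c\in\mathcal G_{p+2}$,
$$\big(\partial_1c\cdot(w_1,v)\big)\ominus\big(\partial_0c\cdot(w_0,v)\big)=c\cdot\big((w_1,v)\ominus(w_0,v)\big).$$
It suffices to check this on generators, using (7). For $c\in\mathcal G_p$ it is the equivariance of $\phi$. For $c$ in the last copy of $G$ it is the first equation of (2). For $c$ in the preceding copy it follows from the second equation of (2) and equivariance.

In terms of the pairs $(F,u)$, the operator $e=\sum_j(-1)^je_j$ is
$$e(F,u)=(-\partial F,\ \partial u+\phi F),$$
so $e^2=0$. Put $\epsilon=(-1)^ne$ on cochains with $n$ arguments. Then $(d+\epsilon)^2=0$ on $\bigoplus_pD_p$, and $\kappa\epsilon$ lowers $n$. Hence (8) is a differential on $C$. Its $a$-th term raises $p$ by $a$ and is a substitution operator, being a composite of such operators.

*The shape of $\nabla_1$.* It remains to compute $\beta e_0\alpha\omega$ for $\omega\in C^{p,q,r}$. If $r=0$, it is $\partial_0^*\omega$.

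If $r>0$, write $\alpha\omega=(F,0)$, so that
$$e_0\alpha\omega=(\partial_1^*F-\partial_0^*F,\ \partial_0^*\phi F).$$
The map $\beta$ takes the signed sum over all shuffles of the $\gamma$'s with the $f$'s, each $f_l$ being conjugated by the product of the $\gamma$'s before it. The component with no $f$'s is $\phi F$, which by (5) has the form (3) with $b=r$.

In the other components, the $\partial_0^*$-terms vanish by normalization. What remains is $F$ evaluated on the shuffles, read in $\mathcal G_{p+1}$. By (5), such a term vanishes unless its last $q$ entries are all $\gamma$'s, say $\gamma_{b+1},\dots,\gamma_{b+q}$. For $b=0$ there is one such shuffle, and it gives $\partial_0^*\omega$. For $b\ge1$ the terms have the form (3), with universal words and signs. ∎

**Agreement with [A1] in low degrees.** The differential can be chosen to reproduce Angulo's formulas, up to sign conventions, on cochains of degree $\le2$. These are the formulas he uses to classify extensions. There are three comparisons to make.

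1. The components $\pm\phi\alpha\omega$ of $\nabla_1$ that land in $r=0$ are already his.

2. The Eilenberg–Mac Lane homotopy vanishes on 1-cochains, and on 2-cochains it is $\kappa\Theta(\gamma f)=\Theta(\gamma,f)$. So in total degree $\le2$, formula (5) gives $\kappa e\alpha\omega=0$ except on $C^{0,0,2}$, where it is $hgf\mapsto(h\,\omega(g,f),0)$. The only higher term is thus $\nabla_2\omega(hgf)=-\phi(h\,\omega(g,f))$, which is his $\Delta_{2,1}$ up to sign.

3. For $\gamma=hg$, our component $C^{0,0,2}\to C^{1,1,1}$ and his are, respectively,
$$h\,\omega(g,f^\gamma)-h\,\omega(f^h,g)\qquad\text{and}\qquad h\,\omega(f^h,g)+\gamma\,\omega(g^{-1},f^hg)-\gamma\,\omega(g^{-1},g).$$
Their sum is $S\delta'\omega$, where $S:C^{0,0,3}\to C^{1,1,1}$ is given by $S\theta(\gamma;f)=\gamma\,\theta(g^{-1},g,f^\gamma)$.

Extend $S$ by zero. Then $(1-S)\nabla(1+S)$ is again of Angulo type, and it has his formulas in these degrees. I do not claim that its words coincide with his in higher degrees. The theorem holds for every choice.
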